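\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,a4,hyperref}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fpb}{\overline{\mathbb{F}}_p}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\geo}{\mathrm{geo}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\rss}{\varrho^{\mathrm{ss}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
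\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{theoremA}{Theorem \ref{thm:main}}
\newtheorem*{theoremB}{Theorem \ref{thm:special}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Adelic Galois representations of Anderson motives]{Adelic Galois representations of Anderson motives in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Devic and Pink determined the adelic Galois image of a Drinfeld module of special characteristic. We do this for the semisimplified Tate modules of every Anderson $A$-motive of special characteristic over a finitely generated field. Up to finite index, the geometric image comes from a compact open subgroup of a simply connected semisimple group over the adeles of a ring of Frobenius traces. We deduce this from an adelic open image theorem for the commutator subgroup which holds for all $\tau$-modules, with no assumption on uniformizability, purity, the characteristic of the motive, or the prime $p$. We also exhibit uniformizable $t$-modules whose Galois images are Zariski-dense in $\GL_2$, thin at infinitely many primes, and open at infinitely many others.
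\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For an abelian variety over a number field, the Mumford-Tate conjecture describes the image of Galois on each $\ell$-adic Tate module up to finite index. Its adelic form, which Serre \cite{Ser72} proved for elliptic curves, treats all $\ell$ at once. It predicts in particular that, after a finite extension of the ground field, the commutator subgroup of the image comes from a compact open subgroup of the adelic points of a simply connected semisimple group.

Over function fields, the corresponding statements are known for Drinfeld $A$-modules. In generic characteristic they are due to Pink \cite{Pin97} and Pink-R\"utsche \cite{PR09}, and products of two such modules were recently treated by Duan and Fang \cite{DF26}. In special characteristic there is no period lattice and no Mumford-Tate group, and the answer depends on subrings of $A$. It was obtained in the series of papers \cite{Pin06}, \cite{PT06} and \cite{DP12}.

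For motives of higher dimension, the work of Taguchi \cite{Tag95}, Tamagawa \cite{Tam95} and Stalder \cite{Sta10} identifies the Zariski closure of the image. The closure does not determine the image, however. Maurischat \cite{Mau19} showed that the prolongations of the Carlitz module have ``thin'' image, and Frantzen \cite{Fra21} found non-open images in rank one. Accordingly, openness enters as a hypothesis in the transcendence results of \cite{MN26}.

In this article we prove an adelic open image theorem for all motives. The group in which the image is open is defined over a ring $E$ which, up to inseparability, is generated by adjoint traces of Frobenius elements. Let $F$ be the coefficient field, and fix an embedding $\overline F\subset \overline{F}_v$ for each of its places $v$. We write $\rss_v$ for the semisimplification over $\overline{F}_v$ of the $v$-adic representation, and $\rss=(\rss_v)_{v\in\Sigma}$. Our results are as follows (the terminology is explained in Section \ref{sec:notation}).

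\begin{theoremA}
Let $M$ be a $\tau$-module of rank $r$ over a finitely generated field $K$, for instance an $A$-motive of any characteristic. Let $\Sigma$ be a cofinite set of places of $F$ at which $M$ is \'etale. After replacing $K$ by a finite extension, there exist
\begin{itemize}
\item a connected reductive group $G\subseteq \GL_{r,\overline F}$,
\item a finite product $E$ of global fields, homomorphisms $\iota_1,\dots,\iota_n:E\to\overline F$, and a cofinite set $W$ of places of $E$ which contains, for all $j$ and all $v\in\Sigma$, the place $w_j(v)$ induced by $\iota_j$ and $\overline F\subset\overline F_v$,
\item a simply connected group $\tH$ over $E$ with absolutely almost simple fibres, and inner forms $\tH_w$ of $\tH_{E_w}$ for $w\in W$, almost all equal to $\tH_{E_w}$,
\end{itemize}
with the following properties.
\begin{enumerate}
\item In a suitable basis, each $\rss_v$ has Zariski-dense image in $G(\overline F_v)$.
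\item There are isogenies $\varphi_v:\prod_j \tH_{w_j(v)}\otimes_{\iota_j}\overline F_v\to G^{\der}_{\overline F_v}$ and a compact open subgroup $\Delta$ of the restricted product $\prod'_{w\in W}\tH_w(E_w)$ such that $\varphi=(\varphi_v)_{v\in\Sigma}$ maps $\Delta$, with central kernel, onto the closure of the commutator subgroup of $\rss(G_K)$.
\end{enumerate}
\end{theoremA}

In special characteristic we obtain the whole image.

\begin{theoremB}
Let $M$ be an $A$-motive of special characteristic $\fp_0$, and let $\Sigma$ be the set of maximal ideals $\fp\neq\fp_0$ of $A$. Then $\tH$ can be chosen such that $\tH_w=\tH_{E_w}$ for all $w\in W$. Moreover,
\begin{enumerate}
\item $\varphi(\Delta)$ has finite index in the geometric image $\rss(G_K^{\geo})$, and
\item there is a central element $z\in G(\overline F)$ such that $\overline{\langle z\rangle}\cdot\varphi(\Delta)$ is a subgroup of finite index of $\rss(G_K)$.
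\end{enumerate}
\end{theoremB}

The ring $E$ also accounts for a kind of thin image which involves neither a unipotent radical nor inseparability. In Theorem \ref{thm:example} we give uniformizable $t$-modules of rank $2$ for which the density introduced in \cite{Mau19} depends on the prime.

\begin{rem}
If $M$ is a semisimple $A$-motive, then $\varrho_v$ is semisimple over $F_v$ by \cite{Sta10}, so it has the same kernel as $\rss_v$. The theorems then describe the Galois group of the torsion fields itself. For other $M$ we make no assertion about the unipotent part of the image. In generic characteristic we do not determine its abelian quotient.
\end{rem}

\begin{rem}
The proof rests on Pink's theorem on compact subgroups \cite{Pin98} and on the theorem of Larsen and Pink on finite subgroups \cite{LP11}. Its overall plan (finitely many places, residual images, lifting, independence) is that of \cite{Pin00} and \cite{DP12}. Two tools replace the arithmetic of Drinfeld modules used in \cite{DP12}. The first is a version of the Tate conjecture which holds uniformly modulo almost all primes (Section \ref{sec:fixed}). The second is the theory of prolongations \cite{Mau18,Mau19}, which detects inseparable fields of definition and transports openness from one place to all others (Section \ref{sec:prol}).
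\end{rem}

\section{Notation}\label{sec:notation}

\subsection{Rings and operators}
All fields have characteristic $p>0$, and unadorned tensor products are taken over $\Fp$. Let $K$ be a finitely generated field, $G_K=\Gal(K^\sep/K)$ and $G_K^\geo=\Gal(K^\sep/K\Fpb)$. We will often replace $K$ by a finite, possibly inseparable, extension. This replaces $G_K$ by an open subgroup.

For a field $L$, let $R_L$ be the total ring of fractions of $L\otimes K$. For a local field $\Lambda=k\ls{\pi}$ with valuation ring $\cO$, put
\[ \cB_\Lambda^+=(k\otimes K^\sep)\ps{\pi},\qquad \cB_\Lambda=(k\otimes K^\sep)\ls{\pi}\supseteq R_\Lambda. \]
On these rings $\tau$ denotes the endomorphism which is the $p$-th power map on $K$ and $K^\sep$ and the identity on $L$ and $\Lambda$. Both $R_L$ and $\cB_\Lambda$ are finite products of fields, permuted transitively by $\tau$, and $\cB_\Lambda^\tau=\Lambda$. Hence a $\tau$-invariant $\cB_\Lambda$-point of a quasi-projective $\Lambda$-scheme is a $\Lambda$-point.

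For a place $v$ of a global field $L$ we write $L_v$, $\cO_v$ and $k_v$ for the completion, its valuation ring and its residue field. A place of a product of global fields is a place of one of the factors.

\subsection{$\tau$-modules and $A$-motives}
Let $F$ be a global field. A \textbf{$\tau$-module} over $K$ with coefficients in $F$ is a free $R_F$-module of finite rank $r$ with a $\tau$-linear endomorphism $y\mapsto B\tau(y)$, where $B\in\GL_r(R_F)$. It is \textbf{\'etale} at $v$ if $g=B\tau(g)$ has a solution $g\in\GL_r(\cB_{F_v})$. Then $\varrho_v(\gamma)=g^{-1}\gamma(g)$ defines a continuous representation $G_K\to\GL_r(F_v)$.

Let $A\subset F$ be the ring of functions regular outside a place $\infty$, with constant field $\mathbb F_q$, $q=p^e$, and let $A\to K$ be a homomorphism with kernel $\fp_0$. The characteristic is called \textbf{special} if $\fp_0\neq0$, and \textbf{generic} otherwise. An \textbf{$A$-motive} is a finite projective $A\otimes_{\mathbb F_q}K$-module $M$ together with an isomorphism $(\tau^e)^*M\to M$ away from the graph of $A\to K$. Passing to $\bigoplus_{0\le i<e}(\tau^i)^*M$ and to fractions, we regard it as a $\tau$-module. It is \'etale at all maximal ideals $\fp\ne\fp_0$, and $\varrho_\fp$ is its usual Galois representation. For the motive of an abelian $t$-module \cite{And86}, this is the dual of the Tate module of the $t$-module. In special characteristic, spreading out $M$ gives a smooth variety with function field $K$ on which all these $\varrho_\fp$ are unramified and have the same characteristic polynomials of Frobenius.

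\subsection{Representations with values in a group}
Let $G$ be a smooth connected affine group over $\Fp$, $L$ a global field and $b\in G(R_L)$. The elements $h^{-1}b\tau(h)$ with $h\in G(R_L)$ are called \textbf{equivalent} to $b$. A place $v$ of $L$ is \textbf{admissible} if $g=b\tau(g)$ has a solution $g\in G(\cB_\Lambda)$ for some finite separable extension $\Lambda/L_v$. We then have
\[ \varrho_{b,v}:G_K\to G(\Lambda),\qquad \gamma\mapsto g^{-1}\gamma(g), \]
which is unique up to conjugation by $G(L_v^\sep)$. Almost all $v$ are \textbf{good}, meaning that $b\in G(\cB_{L_v}^+)$. For these, Lang's theorem and successive approximation provide $g\in G(\cB^+_{L_v})$. Then $\varrho_{b,v}$ has values in $G(\cO_v)$, and we denote its reduction by $\bar\varrho_{b,v}$.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item Let $G_L$ be a closed subgroup of an affine algebraic $L$-group $G'$. If $g=b\tau(g)$ is solvable in $G'(\cB_\Lambda)$ with $\Lambda/L_v$ finite separable, then $v$ is admissible.
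\item If $G$ is an extension of a reductive group by a split unipotent group, every $G$-torsor over $R_L$ becomes trivial after a finite extension of $K$.
\item If $b\in\GL_r(R_\Lambda)$ and $g=b\tau(g)$ with $g\in \GL_r(\cB_\Lambda)$, there are $h\in\GL_r(R_\Lambda)$ and $u\in\GL_r(\Lambda)$ with $h^{-1}gu\in\GL_r(\cB_\Lambda^+)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The image of a solution $g'$ in $G\backslash G'$ is $\tau$-invariant, hence a $\Lambda$-point. It lifts to a point $u$ of $G'$ over a finite separable extension, and $g'u^{-1}$ is a solution in $G$.

(2) The ring $R_L\otimes_K\overline K$ is a product of function fields of curves over $\overline K$. Over such fields these torsors are trivial by \cite[8.6]{BS68}.

(3) Choose $u$ such that $u^{-1}g^{-1}\gamma(g)u\in\GL_r(\cO)$ for all $\gamma\in G_K$. The lattice $gu(\cB_\Lambda^+)^r$ is then Galois stable, so by Galois descent it has a basis with entries in $(k\otimes K)\ls{\pi}$. Approximate this basis by one with entries in $R_\Lambda$.
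\end{proof}

\begin{lem}\label{lem:frob}
Let $G$ be reductive and let $c:G\to G/\!/G$ be the quotient by conjugation. There are a smooth variety $X$ over $\Fp$ with function field $K$ and points $c_b(x)\in(G/\!/G)(L)$, indexed by the closed points $x\in X$, with the following properties. For each admissible $v$ there is a dense open $X_v\subseteq X$ on which $\varrho_{b,v}$ is unramified and $c(\varrho_{b,v}(\Frob_x))=c_b(x)$. Each $x$ lies in $X_v$ for almost all $v$.
\end{lem}

\begin{proof}
Choose $X$ affine and so small that $b$ specializes to some $b_x\in G(L\otimes k_x)$ at every $x$. Put $d=[k_x:\Fp]$ and $N_x=b_x\tau(b_x)\cdots\tau^{d-1}(b_x)$. Since $\tau(N_x)=b_x^{-1}N_xb_x$, the point $c_b(x):=c(N_x^{-1})$ is defined over $L$.

Embed $G$ in $\GL_r$ and take $h$ as in Lemma \ref{lem:basic}(3). On a dense open $X_v$, the matrices $h^{\pm1}$ are Laurent series and the matrices $(h^{-1}b\tau(h))^{\pm1}$ are power series with coefficients in $k\otimes\cO(X_v)$. The coefficients of $g$ therefore generate an unramified covering of $X_v$. Specializing above $x$ gives $\varrho_{b,v}(\Frob_x)=g_x^{-1}\tau^d(g_x)=g_x^{-1}N_x^{-1}g_x$. For fixed $x$ and almost all $v$ we can take $h=1$, and the denominators of $b^{\pm1}$ are units in $k_v\otimes k_x$. This proves the last claim.
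\end{proof}

For a conjugation invariant function $f$ on $G$, we write $f_b(x)\in L$ for its value at $c_b(x)$.

\subsection{Simple groups}\label{subsec:simple}
A \textbf{simple group} is a connected, absolutely simple group $G$ of adjoint type, and $\tG$ is its simply connected cover. The commutator map of $\tG$ factors through a morphism $G\times G\to\tG$, the \textbf{lifted commutator}.

If $G$ is split and $p$ is the ratio of its squared root lengths, there is the \textbf{special isogeny} $\psi:G\to G^\dagger$ to the simple group of dual type. The roots of $G^\dagger$ pull back to the long roots of $G$ and the $p$-th powers of the short roots. The composite $G\to G^\dagger\to G$ of the two special isogenies is the Frobenius. Up to isomorphisms, every isogeny between simple groups is a power of Frobenius, possibly composed with $\psi$ (see \cite[\S1]{Pin98}).

\begin{thm}[{Pink \cite[Thm.~0.2]{Pin98}}]\label{thm:pink}
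Let $\Lambda$ be a finite product of local fields, $G$ a group over $\Lambda$ with simple fibres, and $\Gamma\subset G(\Lambda)$ a compact subgroup which is Zariski-dense in each fibre. Then there exist a closed subring $E'\subseteq\Lambda$, which is a product of local fields and over which $\Lambda$ is finite, a group $H'$ over $E'$ with simple fibres, and an isogeny $\phi:H'_\Lambda\to G$ with non-zero derivative on each fibre, such that $\Gamma\subseteq\phi(H'(E'))$ and the closure of $[\Gamma,\Gamma]$ is the image of an open subgroup of $\tH'(E')$.
\end{thm}

We call a triple $(E',H',\phi)$ of this kind a \textbf{model} of $\Gamma$ if $\Gamma\subseteq\phi(H'(E'))$ and $\Gamma$ contains the image of an open subgroup of $\tH'(E')$. It is then also a model of every open subgroup of $\Gamma$. A model is \textbf{separable} if $\phi$ is an isomorphism and $\Lambda$ is \'etale over $E'$.

\begin{thm}[{Larsen-Pink \cite[Thm.~0.5]{LP11}}]\label{thm:LP}
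For a split simple group $G$ over $\Fp$ there is a constructible family of proper algebraic subgroups with the following property. If a finite subgroup $\Gamma\subset G(\Fpb)$ lies in no member of the family, then $(G^\Phi)^{\der}\subseteq\Gamma\subseteq G^\Phi$ for some isogeny $\Phi:G_{\Fpb}\to G_{\Fpb}$ with finite group of fixed points $G^\Phi$.
\end{thm}

\section{Fixed points}\label{sec:fixed}

We first bound the height of $\tau$-stable submodules independently of the ring of coefficients. The proof uses the contracting property of Cartier operators, which also underlies Anderson's trace formula \cite{And00}.

\begin{lem}\label{lem:height}
For every finite dimensional $\Fp$-subspace $P\subseteq K$ there is a finite dimensional $\Fp$-subspace $P'\subseteq K$ with the following property. Let $\fo$ be a finite commutative $\Fp$-algebra, let $C\in\GL_n(\fo\otimes K)$ have entries in $\fo\otimes P$, and let $N\subseteq(\fo\otimes K)^n$ be a submodule with $CN\subseteq K\tau(N)$. Then $N$ is spanned over $K$ by $N\cap(\fo\otimes P')^n$.
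\end{lem}

\begin{proof}
Write $K$ as a finite separable extension of a rational function field $K_0=\Fp(x_1,\dots,x_e)$, with basis $(\omega_i)$. Then $(\fo\otimes K)^n=V\otimes K_0$ with $V=\bigoplus\fo^n\omega_i$. Since $(\omega_i^p)$ is also a basis, we have $K\tau(N)=K_0\tau(N)$ and $\tau=\Theta\tau_0$, where $\tau_0=\id_V\otimes\Frob$ and $\Theta$ is $K_0$-linear and invertible. Clearing denominators in $\Theta^{-1}C$, we get an injective $K_0$-linear map $C_0$ with $C_0N\subseteq K_0\tau_0(N)$. Its entries are polynomials of degree at most $d$ in each variable, where $d$ depends only on $P$.

Let $N_m$ be the $K_0$-span of the polynomial vectors in $N$ of degree at most $m$ in each variable. For such a vector $y$ there is a unique decomposition
\[ C_0y=\sum_{i\in\{0,\dots,p-1\}^e}x^i\,\tau_0(y_i),\qquad y_i\in V\otimes K_0, \]
and the $y_i$ are polynomial of degree at most $m'=\lfloor (m+d)/p\rfloor$. They lie in $N$, because $K_0\tau_0(N)=\bigoplus_i x^i\tau_0(N)$. Thus $C_0N_m\subseteq K_0\tau_0(N_{m'})$, and so $\dim N_m\le\dim N_{m'}$. As $m'<m$ for $m>d$, we conclude that $N=N_d$.
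\end{proof}

From now on $G$ is a smooth connected affine group over $\Fp$, $L$ is a global field and $b\in G(R_L)$. Part (1) of the next proposition is in essence the theorem of Taguchi, Tamagawa and Stalder. We give a proof which also yields part (2).

\begin{prop}\label{prop:fixed}
Let $V$ be a representation of $G$ and $Y\subseteq\PP(V)$ a $G$-stable locally closed subscheme, both over $\Fp$. Consider the equation
\begin{equation}\label{eq:fix}
y=b\,\tau(y).
\end{equation}
\begin{enumerate}
\item Let $v$ be admissible. Then $\varrho_{b,v}$ has a fixed point in $Y(\overline L_v)$ if and only if \eqref{eq:fix} is solvable in $Y(R_{L'})$ for a finite extension $L'/L$. If there is a fixed point in $Y(L_v^\sep)$, one can take $L'/L$ separable.
\item If $\bar\varrho_{b,v}$ has a fixed point in $Y(\bar k_v)$ for infinitely many good $v$, then \eqref{eq:fix} is solvable in $Y(R_{L'})$ for a finite extension $L'/L$.
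\end{enumerate}
\end{prop}

\begin{proof}
To produce a solution over some $R_{L'}$, it suffices to find one over $R_\Omega$ for an arbitrary extension $\Omega/L$. Indeed, we may take $\Omega$ to be the function field of an $L$-variety $S$. A solution is then a rational map $S\times X\dashrightarrow Y$, where $X$ has function field $K$, and we restrict it to the fibre over a general closed point of $S$. If $\Omega/L$ is separable, this point can be chosen separable.

(1) Let $g=b\tau(g)$, and enlarge $\Lambda$ when necessary. If $y$ is a solution, then $g^{-1}y$ is $\tau$-invariant. Hence it lies in $Y(\Lambda)$, and applying $\gamma\in G_K$ shows that $\varrho_{b,v}$ fixes it.

Conversely, let $y_0\in Y(\Lambda)$ be fixed. Then $y=gy_0$ is Galois invariant and satisfies \eqref{eq:fix}. We show that $y$ is defined over $R_\Lambda$. This suffices for both assertions, because $L_v/L$ is separable. The claim only concerns $\GL(V)=\GL_n$, so by Lemma \ref{lem:basic}(3) we may assume $g\in\GL_n(\cB_\Lambda^+)$. Then $y$ corresponds to a direct summand $N$ of rank one of $(k\otimes K)\ps{\pi}^n$. A scalar multiple $C$ of $b^{-1}$ is invertible modulo $\pi$ and has entries in $\cO\otimes P$ for some finite dimensional $P$. Consider the $\cO$-linear map
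\[ \lambda:(\cO\otimes P')^n\longrightarrow (k\otimes K)\ps{\pi}^n/N. \]
By Lemma \ref{lem:height} for $\fo=\cO/\pi^m$, the kernel of $\lambda$ modulo $\pi^m$ spans $N/\pi^mN$ over $K$. So it has at least $p^m$ elements.

Suppose $\lambda$ were injective. By compactness there would be an $m_0$ such that $\lambda(z)\not\equiv0$ modulo $\pi^{m_0}$ for all $z\not\equiv0$ modulo $\pi$. As the target is torsion free, the kernels just considered would be killed by $\pi^{m_0}$ and would have bounded order. Therefore $N$ contains a non-zero vector of $(\cO\otimes K)^n$. Thus $y$ is rational on one factor of $R_\Lambda$, and by \eqref{eq:fix} on all of them.

(2) Choose a scalar multiple $C$ of $b^{-1}\in\GL_n(R_L)$ which is invertible and has entries in $L\otimes P$. It has invertible reduction at almost all $v$. As above, a fixed point of $\bar\varrho_{b,v}$ gives a solution of the reduced equation in $Y(\bar k_v\otimes K)$. By Lemma \ref{lem:height}, applied to a finite extension of $k_v$, the corresponding line is spanned by its vectors in $(\bar k_v\otimes P')^n$. A general one of these, $z_v$, is non-zero on every factor of $\bar k_v\otimes K$. That $z_v$ represents a point of $Y$ and satisfies $Cz_v\wedge\tau(z_v)=0$ is a fixed constructible condition on the finitely many coefficients of $z_v$ and $C$. So we get a solution over $R_\Omega$, where $\Omega\supseteq L$ is a non-principal ultraproduct of the fields $\bar k_v$.
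\end{proof}

\begin{cor}\label{cor:indep}
Let $D\subseteq G$ be a smooth closed normal subgroup. Suppose that the Zariski closure of $\varrho_{b,v}(G_K)$ contains $D$ for one admissible $v$. Then this holds for all admissible $v$. Furthermore, the Zariski closure of every non-principal ultraproduct of the groups $\bar\varrho_{b,v}(G_K)$ contains $D$.
\end{cor}

\begin{proof}
Apply Proposition \ref{prop:fixed} to $Y=\PP(V)\setminus\PP(V)^D$. It shows that a point of $\PP(V)$ fixed by one of the groups in question is fixed by $D$. By Chevalley's theorem, each closed subgroup of $G$ over an extension field is the stabilizer of a point of $\PP(V)$ for some $V$ defined over $\Fp$.
\end{proof}

We call $b$ \textbf{dense} if these conditions hold for $D=G$.

\begin{prop}\label{prop:reduction}
Let $M$ be a $\tau$-module which is \'etale at the places in $\Sigma\ne\emptyset$. After a finite extension of $K$ there are a split connected reductive group $G\subseteq\GL_r$ over $\Fp$, a finite extension $L/F$ and a dense element $b\in G(R_L)$ such that every place above a $v\in\Sigma$ is admissible and yields the representation $\rss_v$.
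\end{prop}

\begin{proof}
Fix $v_0\in\Sigma$ and extend $K$ so that $\varrho_{v_0}(G_K)$ has connected Zariski closure. The closure $G$ of $\rss_{v_0}(G_K)$ is connected and reductive. Such a group and its irreducible representations have split forms over $\Fp$. In a suitable basis over $\overline F_{v_0}$, therefore, $G$ is a split block diagonal group over $\Fp$, and $\varrho_{v_0}$ has values in $Q=G\ltimes U$, where $U$ is the group of block unitriangular matrices.

By Proposition \ref{prop:fixed} the equation $y=B\tau(y)$ has a solution in $(\GL_r/Q)(R_L)$ for some $L$. By Lemma \ref{lem:basic}(2) it lifts to $h\in\GL_r(R_L)$ after extending $K$, and then $h^{-1}B\tau(h)\in Q(R_L)$. Let $b$ be the image of this element in $G$. The places above $\Sigma$ are admissible by Lemma \ref{lem:basic}(1), and the representations attached to $b$ and to $M$ have the same semisimplifications. At $v_0$ this forces the Zariski closure to have dimension $\dim G$. So $b$ is dense, and all its representations are semisimple by Corollary \ref{cor:indep}.
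\end{proof}

\section{Prolongations and minimal models}\label{sec:prol}

In this section $G$ is a split simple group over $\Fp$ with Lie algebra $\fg$, and $b\in G(R_L)$ is dense. Define $J_mG$ by $J_mG(S)=G(S[\epsilon]/\epsilon^{m+1})$, and let $D_m\subseteq J_mG$ be the image of $J_m\tG$. It is a connected normal subgroup.

Choose $t\in L\setminus L^p$ and put $\partial=d/dt$. The hyperderivatives with respect to $t$ form a ring homomorphism $\cD:L\to L[\epsilon]/\epsilon^{m+1}$ with $\cD(t)=t+\epsilon$. It extends $K$-linearly to $R_L$. For $\Lambda/L_v$ finite separable, it extends continuously to $\Lambda$ and $\cB_\Lambda$, commuting with $\tau$ and $G_K$. The element $\cD(b)\in J_mG(R_L)$ is the $m$-th \textbf{prolongation} of $b$. For $\GL_r$ this is the construction of \cite{Mau18}. As in the case of the Carlitz module in \cite{Mau19}, we have
\[ \varrho_{\cD(b),v}=\cD\circ\varrho_{b,v}, \]
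since $\cD(g)$ solves the equation for $\cD(b)$. For almost all $v$ the element $\pi=t-t(v)$ is a uniformizer, and $\cD(f(\pi))\equiv f(\epsilon)$ modulo $\pi$. For these places,
\begin{equation}\label{eq:residual-jet}
\bar\varrho_{\cD(b),v}\ \text{ is the reduction of }\varrho_{b,v}\text{ modulo }\pi^{m+1}.
\end{equation}

\begin{defn}
The element $b$ is \textbf{minimal} if for every $m$ the Zariski closure of $\cD(\varrho_{b,v}(G_K))$ contains $D_m$.
\end{defn}

By Corollary \ref{cor:indep} this does not depend on the admissible place $v$. It is preserved by finite extensions of $K$ and finite separable extensions of $L$. The ``if'' part of the next proposition is a variant of density results in \cite{Mau19} and \cite{MN26}.

\begin{prop}\label{prop:minimal}
Let $v$ be admissible, and let $(E',H',\phi)$ be a model of $\varrho_{b,v}(G_K)\subset G(\Lambda)$. Then $b$ is minimal if and only if the model is separable.
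\end{prop}

\begin{proof}
Suppose the model is separable. We first show that for non-empty open $U_0\subseteq E'$, the set $\cD(U_0)$ is Zariski-dense in $\Lambda[\epsilon]/\epsilon^{m+1}\cong\Lambda^{m+1}$. Replacing $t$ by a uniformizer of $E'$ changes $\cD$ by a $\Lambda$-algebra automorphism of the target, so assume that $t$ is one. For $p^s>m$ and $c_i\in (E')^{p^s}$ we have
\[ \cD\Big(u+\sum_{i=0}^m c_it^i\Big)=\cD(u)+\sum_{i=0}^mc_i(t+\epsilon)^i. \]
The $(t+\epsilon)^i$ form a basis, and there are infinitely many small values for each $c_i$. The density follows.

Now let $z:\tH'\to\mathbb A^d_{E'}$ be \'etale at $1$, and let $U\subseteq\tH'(E')$ be an open subgroup. Identify $\tH'_\Lambda$ with $\tG_\Lambda$ by $\phi$. Applying $\cD$ to the coefficients of $z$ gives a morphism $J_m\tG_\Lambda\to\mathbb A^{d(m+1)}$ which sends $\cD(U)$ onto the Zariski-dense set $\cD(z(U))$. Since $J_m\tG$ is irreducible of dimension $d(m+1)$, the set $\cD(U)$ is dense in it. So $b$ is minimal.

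Suppose the model is not separable. Put $\eta=\id$ if $\phi$ is an isomorphism, and $\eta=\psi$ otherwise. In the second case $\psi\phi$ is the Frobenius of $H'_\Lambda$ followed by an isomorphism, so $\psi\varrho_{b,v}$ has a model over $(E')^p$ whose isogeny is an isomorphism. In the first case $\Lambda/E'$ is inseparable, which for local fields means $E'\subseteq\Lambda^p$. In both cases $\eta\varrho_{b,v}$ has values in the $\Lambda^p$-points of a $\Lambda^p$-form of $G'=\eta(G)$.

This form splits over $(\Lambda^\sep)^p$, and the diagram automorphisms of $G'$ are defined over $\Fp$. Hence $\eta\varrho_{b,v}$ is conjugate under $G'(\Lambda^\sep)$ to a representation killed by $\partial$. Its first prolongation thus has a fixed point over $\Lambda^\sep$ in $J_1G'/G'=\Lie G'$. But $D_1$ has no fixed point there, because $\Lie\tG\subset J_1\tG$ acts by translations through the non-zero derivative of $\tG\to G'$. So $b$ is not minimal.
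\end{proof}

\begin{prop}\label{prop:exist}
After a finite extension of $K$ there are a global field $L'\subset\overline L$ and a minimal element $b'$ with coefficients in $L'$ which, over a finite extension of $L$, is equivalent to $b$ or to $\psi(b)$. A place of $\overline L$ which is admissible for $b$ is admissible for $b'$.
\end{prop}

\begin{proof}
Fix an admissible $v$ and a model $(E',H',\phi)$. Replacing $b$ by $\psi(b)$ if necessary, we may assume as in the last proof that $\phi$ is an isomorphism. We use induction on the inseparable degree of $\Lambda/E'$. If it is $1$, then $b$ is minimal.

Otherwise the last proof gives a fixed point in $(J_1G/G)(L_v^\sep)$. By Proposition \ref{prop:fixed}, after a finite separable extension of $L$, there is a $\xi\in\fg\otimes R_L$ with
\begin{equation}\label{eq:conn}
\xi=\partial(b)b^{-1}+b\tau(\xi)b^{-1}.
\end{equation}
In a faithful representation of $G$, this says that the connection $\nabla=\partial-\xi$ commutes with $b\tau$. Its $p$-curvature $\kappa=\nabla^p$ lies in $\fg\otimes R_L$ by Jacobson's formula, and satisfies $\kappa=b\tau(\kappa)b^{-1}$. Therefore $g^{-1}\kappa g$ lies in $\fg\otimes\Lambda$ and is fixed by $\varrho_{b,v}$, hence by $G$. As $G$ has trivial scheme-theoretic centre, $\kappa=0$.

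By Cartier descent, the solutions $h\in G(R_L)$ of $\partial h=\xi h$ are the points of a $G$-torsor over $R_{L^p}$. After a finite extension of $K$ there is such an $h$, by Lemma \ref{lem:basic}(2). Equation \eqref{eq:conn} shows that $b_1=h^{-1}b\tau(h)$ is killed by $\partial$, so $b_1\in G(R_{L^p})$. Admissible places stay admissible by Lemma \ref{lem:basic}(1), applied to $G\subset\Res_{L/L^p}G$.

After a separable enlargement of $\Lambda$ and a conjugation, we have $\varrho_{b,v}=\varrho_{b_1,v}$, with values in $G(\Lambda^p)$. Then $\phi$ sends a Zariski-dense set of $\Lambda^p$-points to $\Lambda^p$-points, so it is defined over $\Lambda^p$. This is a model for $b_1$, and $\Lambda^p/E'$ has smaller inseparable degree.
\end{proof}

\section{The trace ring}\label{sec:trace}

In this section and the next, we fix split simple groups $G_j$ over $\Fp$ and minimal elements $b_j\in G_j(R_{L_j})$ for $1\le j\le n$. Put $\bL=\prod_jL_j$, and let $\Sigma'$ be a cofinite set of admissible places of $\bL$. For a place $v\in\Sigma'$ of $L_j$, we abbreviate $\varrho_{b_j,v}$ to $\varrho_v:G_K\to G_j(\Lambda_v)$, taking $\Lambda_v=L_{j,v}$ if $v$ is good. Choose $X$ as in Lemma \ref{lem:frob} for all $b_j$ at once.

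Let $a=\tr\circ\Ad$ and $a(x)=(a_{b_j}(x))_j\in\bL$. Let $E_0\subseteq\bL$ be the total ring of fractions of the ring generated by all $a(x)$. The \textbf{trace ring} is
\[ E=\{e\in\bL\mid e^{p^s}\in E_0\text{ for some }s\ge0\}. \]
The function $a$ is non-constant on $G_j$, because the roots are distinct characters. By density and Chebotarev's theorem, $a_{b_j}$ takes a value transcendental over $\Fp$ on every dense open subset of $X$. Hence $E_0$ and $E$ are products of global fields over which $\bL$ is finite. Let $W$ be the set of places of $E$ below $\Sigma'$.

\begin{prop}\label{prop:local}
The ring $\bL$ is \'etale over $E$. For each $w\in W$ there are a simple group $H_w$ over $E_w$ and a continuous homomorphism $r_w:G_K\to H_w(E_w)$ with the following properties.
\begin{enumerate}
\item For every place $v\in\Sigma'$ of $L_j$ above $w$, some isomorphism $H_{w,\Lambda_v}\cong G_{j,\Lambda_v}$ carries $r_w$ to $\varrho_v$.
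\item Let $r=(r_w)_{w\in W}$, and let $\Delta\subset\prod_{w\in W}\tH_w(E_w)$ be the closed subgroup generated by the lifted commutators of $r(G_K)$. Then $\Delta$ is compact, and its projection to any finite set of factors is open.
\end{enumerate}
\end{prop}

\begin{proof}
First, $E_0$ does not change when $X$ is replaced by a dense open subset. Indeed, let $E_1$ be the ring obtained from such a subset, and let $x\in X$. For almost all places $u$ of $E_1$, we have $x\in X_v$ for all $v\mid u$. By Chebotarev's theorem, $a(x)$ then lies in the closure $E_{1,u}$ of $E_1$ in $\prod_{v\mid u}\bL_v=\bL\otimes_{E_1}E_{1,u}$. Using one such $u$ for each factor of $E_1$ gives $a(x)\in E_1$.

Let $\Sigma_0\subset\Sigma'$ be finite and $\Lambda=\prod_{v\in\Sigma_0}\Lambda_v$. Let $(E',H',\phi)$ be the model of the image of $(\varrho_v)_{v\in\Sigma_0}$ given by Theorem \ref{thm:pink}. Its projection to each $v$ is a model for $\varrho_v$, so it is separable by Proposition \ref{prop:minimal}. Thus all adjoint traces of the image lie in $E'$. By the first paragraph, $E'$ contains the closure $\hat E_0$ of $E_0$ in $\Lambda$. By Chebotarev's theorem the traces even lie in $\hat E_0$.

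Let $E'_i$ be a factor of $E'$. The Galois image contains the image of an open subgroup $U_i$ of $\tH'(E'_i)$. On the split form of $\tH'_{E'_i}$ over $\Fp$ we can write $a=f^{p^s}$ with $df\neq0$. The function $f$ is defined over a separable extension of $E'_i$ and $f^{p^s}$ is defined over $E'_i$, so $f$ is defined over $E'_i$. Since $U_i$ is Zariski-dense, $f(U_i)$ contains a non-empty open subset of $E'_i$. The differences $a(u)-a(u')$ for $u,u'\in U_i$ are supported on $E'_i$, and they include the $p^s$-th powers of a neighbourhood of $0$. Hence the ideal $\hat E_0\cap E'_i$ of $\hat E_0$ is a field containing $(E'_i)^{p^s}$. As $\Lambda$ is \'etale over $E'$, we obtain
\begin{equation}\label{eq:radicial}
E'=\{e\in\Lambda\mid e^{p^s}\in\hat E_0\text{ for some }s\ge0\}.
\end{equation}

Take for $\Sigma_0$ all places above one general place of $E_0$. Then $E'$ is a field, and \eqref{eq:radicial} shows that all $L_j$ lying over one factor of $E_0$ have the same inseparable degree $p^s$ over it. The corresponding factor of $E$ is thus its field of $p^s$-th roots, and $\bL$ is \'etale over $E$.

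For arbitrary $\Sigma_0$, it now follows from \eqref{eq:radicial} that $E'$ is the closure of $E$. This is the product of the $E_w$ for $w$ below $\Sigma_0$. Let $H_w$ be the fibre of $H'$ over $E_w$. For any $v\mid w$ it is the Zariski closure of $\varrho_v(G_K)$ in $\Res_{\Lambda_v/E_w}G_j$, so it does not depend on $\Sigma_0$. This gives $r_w$ and (1). The maps $\tH_w(E_w)\to H_w(E_w)$ are proper with finite kernel, so (2) follows from the last assertion of Theorem \ref{thm:pink}.
\end{proof}

\begin{prop}\label{prop:outer}
There is a quasi-split group $H$ over $E$ with simple fibres such that $H_w$ is an inner form of $H_{E_w}$ for all $w\in W$.
\end{prop}

\begin{proof}
Let $E_i$ be a factor of $E$, and let $L_j\subset E_i^\sep$ lie over it. Let $\mathcal S$ be the group of pairs $(s,\alpha)\in\Gal(E_i^\sep/E_i)\times\Out(G_j)$ such that $c_{b_j}(x)=\alpha(s\,c_{b_j}(x))$ for all $x$ in some dense open subset of $X$. It contains $\Gal(E_i^\sep/L_j)\times 1$. It meets $1\times\Out(G_j)$ trivially, since the $c_{b_j}(x)$ are Zariski-dense and $\Out(G_j)$ acts faithfully on $G_j/\!/G_j$.

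Let $v\in\Sigma'$ be a place of $L_j$ above $w$. The form $H_w$ is given by a cocycle $(\alpha_s)$ with values in $\Aut(G_j)(E_w^\sep)$ which satisfies
\begin{equation}\label{eq:cocycle}
\varrho_v=\alpha_s\circ s\circ\varrho_v\qquad\text{for all } s\in\Gal(E_w^\sep/E_w).
\end{equation}
So $(s,[\alpha_s])\in\mathcal S$. By Chebotarev's theorem $\mathcal S$ surjects onto $\Gal(E_i^\sep/E_i)$. It is therefore the graph of a continuous homomorphism to $\Out(G_j)$. This defines a quasi-split group over $E_i$ with the required property at all $w$ as above.

Two choices of $j$ give homomorphisms to the same group $1$, $S_2$ or $S_3$ which are conjugate on almost all decomposition groups. For these three groups this implies that they are conjugate, so the quasi-split group does not depend on $j$.
\end{proof}

\section{Almost all places}\label{sec:almost-all}

Finitely many of the $a(x)$ generate $E_0$, and they define a birational map onto a reduced affine curve. After discarding finitely many places, we therefore have:
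\begin{itemize}
\item[$(*)$] The residues of these $a(x)$ at $w$ generate $k_w$, and for $w\ne w'$ no isomorphism $k_w\to k_{w'}$ matches them with their residues at $w'$.
\end{itemize}
The following lemma is only needed for $p\le3$. Let $\chi$ be the characteristic polynomial in the adjoint representation.

\begin{lem}\label{lem:no-special}
Suppose that $G_j$ has a special isogeny $\psi$, and let $j'$ be arbitrary. There are no embeddings $\iota,\iota'$ of $L_j,L_{j'}$ into a common field such that $\iota(\chi_{\psi(b_j)}(x))=\iota'(\chi_{b_{j'}}(x))$ for all $x\in X$.
\end{lem}

\begin{proof}
Suppose there are. Some coefficient of these polynomials is transcendental over $\Fp$, so the compositum of the two fields is a global field. Choose a place of it which induces places $v,v'\in\Sigma'$, lying above $w,w'$. By Chebotarev's theorem, $\Ad\psi\varrho_v(\gamma)$ and $\Ad\varrho_{v'}(\gamma)$ have the same eigenvalues for all $\gamma\in G_K$.

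For a regular semisimple element $h$ near $1$, let $\mu(h)$ be the ratio of the largest to the smallest valuation of $\alpha(h)-1$, where $\alpha$ runs through the roots. It depends only on the eigenvalues of $\Ad h$, and $\mu(\psi h)\ge p/\mu(h)$.

The image of any open subgroup of $\tH_w(E_w)$ contains elements with $\mu<\sqrt p$. To see this, take a maximal torus $T\subset H_w$. All roots have non-zero derivative because $H_w$ is adjoint. So there is an analytic curve $h(z)$ in $T(E_w)$ with $h(0)=1$ along which each $\alpha(h(z))-1$ has valuation $\ord(z)+O(1)$. A fixed power map of $T$ factors through its preimage $\tT\subset\tH_w$, and multiplies all these valuations by the same number. Now let $z\to0$.

By Proposition \ref{prop:local}(2), whether or not $w=w'$, there is a $\gamma$ with $\mu(r_w(\gamma))<\sqrt p$ and $\mu(r_{w'}(\gamma))<\sqrt p$. This contradicts $\mu(r_{w'}(\gamma))\ge p/\mu(r_w(\gamma))$.
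\end{proof}

Let $\Delta_w$ be the projection of $\Delta$ to $\tH_w(E_w)$.

\begin{prop}\label{prop:maximal}
For almost all $w$, the group $H_w$ extends to a semisimple group scheme over $\cO_w$ such that $r_w(G_K)\subseteq H_w(\cO_w)$ and $\Delta_w=\tH_w(\cO_w)$.
\end{prop}

\begin{proof}
Fix a factor of $E$ and an index $j$ above it, and write $G=G_j$. For each $w$ choose a place $v\mid w$ of $L_j$. We discard finitely many $w$ whenever convenient, so $v$ is good and unramified over $E$. Write $k=k_w$. Implied constants do not depend on $w$.

\emph{Step 1: the integral structure.} By Corollary \ref{cor:indep}, $\bar\varrho_v(G_K)$ lies in no proper parabolic subgroup. The form $H_w$ is given by a cocycle $(\alpha_s)$ of $\Gal(\Lambda_v/E_w)$ satisfying \eqref{eq:cocycle}. By the Cartan decomposition, $\alpha_s$ is conjugation by some $\lambda(\pi)$, with $\lambda$ a cocharacter, composed on both sides with elements of $\Aut(G)(\cO_v)$. If $\lambda\neq0$, the group $G(\cO_v)\cap\lambda(\pi)G(\cO_v)\lambda(\pi)^{-1}$ reduces into a proper parabolic subgroup, contradicting \eqref{eq:cocycle}. So the cocycle is integral. It defines a semisimple model over $\cO_w$ whose integral points contain $r_w(G_K)$. Such a model is quasi-split, and it is the base change of its special fibre $H_k$ to $\cO_w=k\ps{\pi}$.

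\emph{Step 2: surjectivity modulo $\pi$.} By Corollary \ref{cor:indep}, Theorem \ref{thm:LP} applies to $\bar\varrho_v(G_K)$ for almost all $v$. Up to an isomorphism, $\Phi$ is $\Frob^m$ or $\psi\circ\Frob^m$, with $m$ depending on $v$.

In the second case $\chi(\bar\varrho_v(\gamma))=\Frob^m(\chi(\psi\bar\varrho_v(\gamma)))$ for all $\gamma$. Suppose this happened infinitely often. Reduction, and reduction followed by $\Frob^m$, would give two embeddings of $L_j$ into an ultraproduct of the $\bar k_v$. Since each $x$ lies in almost all $X_v$, they would contradict Lemma \ref{lem:no-special}.

In the first case the adjoint traces of $\bar\varrho_v$ lie in $\mathbb F_{p^m}$, so $p^m\ge|k|$ by $(*)$. Hence $|\bar\varrho_v(G_K)|\gg|k|^{\dim G}$, and the reduction of $r_w(G_K)$ has bounded index in $H_k(k)$. For large $k$ the group $\tH_k(k)$ is perfect, and its image $S_w$ in $H_k(k)$ is a simple group of large order. So the reduction contains $S_w$, and $\Delta_w$ surjects onto $\tH_k(k)$.

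\emph{Step 3: surjectivity modulo $\pi^3$.} Let $\cJ$ be the Weil restriction of $\tH_w$ from $\cO_w/\pi^3$ to $k$. It is a $k$-form of $J_2\tG$. Let $\bar\Delta_w\subseteq\cJ(k)$ be the image of $\Delta_w$. The kernel of $\cJ(k)\to\tH_k(k)$ is a $p$-group. By Step 2 and the Schur-Zassenhaus theorem, $\bar\Delta_w$ therefore contains $T_w(k)$ for some maximal $k$-torus $T_w\subset\cJ$.

We claim that $\bar\Delta_w$ has bounded index. The argument is modelled on \cite{HP95}. Suppose the index tends to infinity along a sequence of places. Form ultraproducts $\Delta^*$ and $T^*$ of the groups $\bar\Delta_w$ and the tori $T_w$ in $J_2\tG$. Over an algebraically closed field, $J_2\tG$ is generated by the jets $J_2U_\alpha$ of the root groups, and $J_2U_\alpha=[\tT,J_2U_\alpha]$ for the split maximal torus $\tT$. So $J_2\tG$ is perfect and is generated by its maximal tori.

By minimality, \eqref{eq:residual-jet} and Corollary \ref{cor:indep}, the Zariski closure of $\Delta^*$ contains the lifted commutators of $D_2$. Thus it is all of $J_2\tG$. The closed subgroup generated by the $\Delta^*$-conjugates of $T^*$ is consequently normal, and so it equals $J_2\tG$. Hence there are $\delta_1,\dots,\delta_N\in\Delta^*$ for which $(t_i)\mapsto\prod\delta_it_i\delta_i^{-1}$ is a dominant map $(T^*)^N\to J_2\tG$.

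For infinitely many $w$ in the sequence, we obtain dominant maps $T_w^N\to\cJ$ of bounded degree which send $T_w(k)^N$ into $\bar\Delta_w$. Outside a hypersurface of bounded degree their fibres have dimension $N\dim T_w-\dim\cJ$. We have $|T_w(k)|\gg|k|^{\dim T_w}$, and a subvariety of bounded degree and dimension $d$ contains $O(|k|^d)$ rational points. So $|\bar\Delta_w|\gg|k|^{\dim\cJ}$. This contradiction proves the claim.

Thus $\bar\Delta_w$ contains a normal subgroup of $\cJ(k)$ of bounded index, and for large $k$ this subgroup contains $\tH_k(k)$. Let $\fh=\Lie\tH_k$. For large $k$, a linear form on $\fh$ invariant under $\tH_k(k)$ is invariant under $\tH_k$. It then kills the root vectors and their brackets, which span $\fh\otimes_k\bar k$ because $\tH_k$ is simply connected. So $\fh$ has no non-zero coinvariants. All layers of the congruence filtration are isomorphic to $\fh$, hence
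\begin{equation}\label{eq:normal-gen}
\tH_k(k)\text{ generates }\tH_w(\cO_w)\text{ as a closed normal subgroup.}
\end{equation}
In particular $\bar\Delta_w=\cJ(k)$.

\emph{Step 4: lifting.} Assume that $\Delta_w$ is surjective modulo $\pi^{m+1}$, where $m\ge2$. Let $\mathfrak n\subseteq\fh$ be the image of its intersection with the congruence subgroup of level $m+1$. We must show $\mathfrak n=\fh$. Commutators of elements of levels $1$ and $m$ give $\mathfrak n\supseteq[\fh,\fh]$.

Over $\bar k$, the derived algebra contains the Lie algebra of a maximal torus and all root spaces with $d\alpha\neq0$. So we are done unless $p=2$ and $\tH_k=\mathrm{Sp}_{2l}$ with $l\ge1$, where the long root spaces are missing. For a long root $\alpha$ with root group $x_\alpha$ and for $c\in k$, we then have
\[ [\alpha^\vee(1+\pi),\,x_\alpha(c\pi^{m-1})]=x_\alpha(c\pi^{m+1}). \]
Both entries are trivial modulo $\pi$. Their commutator modulo $\pi^{m+2}$ thus depends only on their classes modulo $\pi^{m+1}$, and these are represented in $\Delta_w$. So $\mathfrak n$ contains the long root spaces as well.
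\end{proof}

\begin{prop}\label{prop:open}
The group $\Delta$ is open in the restricted product of the groups $\tH_w(E_w)$, $w\in W$, with respect to the subgroups $\tH_w(\cO_w)$.
\end{prop}

\begin{proof}
Let $W_0$ be a finite set outside which $(*)$, Proposition \ref{prop:maximal} and \eqref{eq:normal-gen} hold. For $w\notin W_0$, the group $\Delta_w$ is topologically perfect and is an extension of $S_w$ by a prosolvable group. So $S_w$ is its only simple quotient.

After enlarging $W_0$, the map $\Delta\to S_w\times S_{w'}$ is surjective for all distinct $w,w'\notin W_0$. Indeed, otherwise its image is the graph of an isomorphism. Over large fields, every isomorphism between simple groups of Lie type extends to a bijection $\beta:H_w(\bar k_w)\to H_{w'}(\bar k_{w'})$ which is a field isomorphism followed by either an isomorphism of algebraic groups or a special isogeny \cite[Thms.~2.2.10 and 2.5.1]{GLS98}. The reduction of $(r_w,r_{w'})(G_K)$ normalizes the graph, and $S_{w'}$ has trivial centralizer. So $\beta$ carries the reduction of $r_w$ to that of $r_{w'}$. The first kind of $\beta$ contradicts $(*)$. If the second kind occurred for pairs outside every finite set, an ultraproduct would contradict Lemma \ref{lem:no-special}, as in Step 2 above.

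Now suppose that $w\notin W_0$ and that $\Delta$ does not contain the factor $\tH_w(\cO_w)$. By Goursat's lemma, $\Delta\to S_w$ factors through the projection to the places other than $w$. By continuity it factors through finitely many of these. If two normal subgroups of $\Delta$ intersect within the kernel, their images in $S_w$ commute, so one of the images is trivial. Hence the map factors through a single $\Delta_{w'}$ with $w'\neq w$, and $w'\in W_0$ by the previous paragraph.

The finitely many groups $\Delta_{w'}$ with $w'\in W_0$ are virtually pro-$p$, so their non-abelian simple quotients have bounded order. Thus $\Delta$ contains $\tH_w(\cO_w)$ for all $w$ outside a finite set, and being closed it contains their product. Proposition \ref{prop:local}(2) takes care of the remaining places.
\end{proof}

\section{The adelic Galois representation}\label{sec:adelic}

Let $M$ be a $\tau$-module which is \'etale on a cofinite set $\Sigma$ of places of $F$. Take $G$ and $b$ as in Proposition \ref{prop:reduction}. The projections of $b$ to the $n$ simple factors of $G^{\mathrm{ad}}$ are dense. After a finite extension of $K$, Proposition \ref{prop:exist} turns them into minimal elements $b_j\in G_j(R_{L_j})$ with $L_j\subset\overline F$.

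Let $\Sigma'$ consist of the restrictions to the $L_j$ of all places of $\overline F$ above $\Sigma$. Section \ref{sec:trace} provides $E$, $W$, $H$, the groups $H_w$ and $\Delta$. For almost all $w$ the group $H_w$ is quasi-split, and we identify it and its model over $\cO_w$ with those coming from $H$. Let $\iota_j$ be the map $E\to L_j\subset\overline F$, composed with $e\mapsto e^{1/p}$ if $\psi$ was applied in the construction of $b_j$.

\begin{thm}\label{thm:main}
With this notation the following hold.
\begin{enumerate}
\item In a suitable basis, each $\rss_v$ with $v\in\Sigma$ has Zariski-dense image in $G(\overline F_v)$.
\item The group $\Delta$ is compact and open in $\prod'_{w\in W}\tH_w(E_w)$. There are isogenies $\varphi_v:\prod_j\tH_{w_j(v)}\otimes_{\iota_j}\overline F_v\to G^\der_{\overline F_v}$ such that $\varphi=(\varphi_v)_{v\in\Sigma}$ maps $\Delta$, with central kernel, onto the closure of the commutator subgroup of $\rss(G_K)$.
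\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is Proposition \ref{prop:reduction}, and the openness of $\Delta$ is Proposition \ref{prop:open}.

By Proposition \ref{prop:local}(1), the projection of $\rss_v$ to the $j$-th factor of $G^{\mathrm{ad}}$ is obtained from $r_{w_j(v)}$ by applying $\iota_j$ and an isogeny. The isogeny is an isomorphism if $\psi$ was not used. Otherwise it is the special isogeny in the opposite direction, and the $p$-th root in $\iota_j$ cancels the resulting Frobenius. Lift these isogenies to the simply connected covers and compose their product with the covering of $G^\der$. This defines $\varphi_v$.

For $\gamma,\gamma'\in G_K$, the map $\varphi$ sends the lifted commutator of $r(\gamma)$ and $r(\gamma')$ to $\rss([\gamma,\gamma'])$. By compactness, each $\delta\in\Delta$ therefore corresponds to some $\gamma\in\overline{[G_K,G_K]}$ such that $\delta$ lifts $r(\gamma)$ and $\varphi(\delta)=\rss(\gamma)$, and every such $\gamma$ occurs. Finally $r$ has the same kernel as the projection of $\rss$ to $G^{\mathrm{ad}}$. So $\varphi(\delta)=1$ implies $r(\gamma)=1$, and then $\delta$ is central.
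\end{proof}

\section{Special characteristic}\label{sec:special}

It remains to control the abelian quotient of the image. Let $L$ be a global field with smooth projective curve $\cC$ over $\Fp$. Then $\overline R_L=R_L\otimes_K\overline K$ is the ring of rational functions on $\cC_{\overline K}$, and $\tau$ permutes the closed points of $\cC_{\overline K}$. The finite orbits consist of the \emph{constant} points, those defined over $\Fpb$. For an infinite orbit $O$ and $f\in\overline R_L^\times$, put $\deg_Of=\sum_{P\in O}\ord_Pf$.

\begin{lem}\label{lem:rank-one}
Every finitely supported $\ZZ$-valued function on the set of infinite orbits is of the form $O\mapsto\deg_Of$. If $\deg_Of=0$ for all $O$, then $f=hf_0\tau(h)^{-1}$ with $h\in\overline R_L^\times$ and $f_0\in(L\otimes\Fpb)^\times$.
\end{lem}

\begin{proof}
Let $U$ be the group of functions whose divisor is supported on constant points, $\mathrm{Div}'$ the group of divisors supported on the other points, and $J=\mathrm{Pic}^0_{\cC/\Fp}$. There is an exact sequence
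\[ 0\to\overline R_L^\times/U\to\mathrm{Div}'\to J(\overline K)/J(\Fpb)\to0. \]
On $J$, the map $1-\tau$ is an isogeny defined over $\Fp$, so it is bijective on the last term. Hence its cokernels on the first two terms agree, and the degrees identify them with $\bigoplus_O\ZZ$. Finally $U=(L\otimes\Fpb)^\times\cdot(\mathbb F\otimes\overline K)^\times$, where $\mathbb F$ is the constant field of $L$, and $1-\tau$ is surjective on $(\mathbb F\otimes\overline K)^\times$ by Lang's theorem.
\end{proof}

We apply this coordinatewise to split tori $T$, with degrees in $X_*(T)$. We also use the following remark.
\begin{itemize}
\item[$(**)$] If $u\in T(\cB_\Lambda)$ has coefficients in $k\otimes\Fpb$, then so does every solution $y\in T(\cB_\Lambda)$ of $y=u\tau(y)$.
\end{itemize}
Indeed, iterating the equation $[k:\Fp]$ times shows that, on each factor of $\cB_\Lambda$, every coefficient of $y$ is algebraic over the field generated over $\Fpb$ by the preceding ones.

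\begin{thm}\label{thm:special}
In the situation of Theorem \ref{thm:main}, let $M$ be an $A$-motive of special characteristic $\fp_0$, and let $\Sigma$ be the set of maximal ideals $\fp\neq\fp_0$ of $A$. Then $\tH$ can be replaced by an inner form over $E$ such that $\tH_w\cong\tH_{E_w}$ for all $w\in W$. Moreover,
\begin{enumerate}
\item $\varphi(\Delta)$ has finite index in $\rss(G_K^\geo)$, and
\item there is a central element $z\in G(\overline F)$ such that $\overline{\langle z\rangle}\cdot\varphi(\Delta)$ is a subgroup of finite index of $\rss(G_K)$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: boundedness.} For a point $\beta$ of an affine group over $\overline R_L$, put $\beta^{[m]}=\beta\tau(\beta)\cdots\tau^{m-1}(\beta)$. Call $\beta$ \emph{bounded} if the number of points of $\cC_{\overline K}$ at which $\beta^{[m]}$ is not regular is bounded independently of $m$. This property is preserved by equivalence, by homomorphisms, by passing to a closed subgroup containing $\beta$, and by finite extension and descent of $L$.

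The structure map of $M$ is an isomorphism of vector bundles outside the points above $\infty$ and $\fp_0$, which form a finite $\tau$-stable set. The matrix $B^{[m]}$ describes its $m$-th iterate with respect to a rational basis and the $m$-th twist of that basis. So $B$ is bounded, and hence so are $b$ and all $b_j$.

If $f$ is a point of a split torus and $O$ is an infinite orbit, then $\ord_Pf^{[m]}=\deg_Of$ holds for a number of points $P\in O$ which tends to infinity with $m$. In particular all degrees of a bounded $f$ vanish.

\emph{Step 2: the torus $G/G^\der$.} By Step 1 and Lemma \ref{lem:rank-one}, the image of $b$ in this split torus is equivalent, over a finite extension $K'$ of $K$, to a point $f_0$ defined over $L\otimes\mathbb F_{p^d}$. We may take $\mathbb F_{p^d}$ to be the constant field of $K'$. By $(**)$, the group $\rss_v(G_{K'}^\geo)$ lies in $G^\der$ for all $v$. Choose $\gamma_0\in G_{K'}$ acting as $\tau^d$ on $\Fpb$. Then $\rss_v(\gamma_0)$ maps to $z_0=(f_0^{[d]})^{-1}\in(G/G^\der)(L)$ for all $v$.

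\emph{Step 3: lifting to the simply connected cover.} Fix $j$. Let $\tT\subset\tG_j$ be a split maximal torus, $Z_j$ the scheme-theoretic centre of $\tG_j$, and $T=\tT/Z_j$. The group $G^\sharp=(\tG_j\times\tT)/Z_j$ has a surjection to $G_j$ with kernel $\tT$, and a surjection $\nu$ to $T$ with kernel $\tG_j$. By Hilbert's Theorem 90, $b_j$ lifts to $b^\sharp\in G^\sharp(R_{L_j})$.

Let $O$ be an infinite orbit. By Step 1, for large $m$ there is a $P\in O$ at which $b_j^{[m]}$ is regular and $\ord_P\nu(b^\sharp)^{[m]}=\deg_O\nu(b^\sharp)$. At $P$, the element $(b^\sharp)^{[m]}$ is regular up to a rational point of $\tT$. Hence $\deg_O\nu(b^\sharp)\in X_*(\tT)$. By Lemma \ref{lem:rank-one}, after enlarging $K'$, we can change the lift so that all these degrees vanish, and then $\nu(b^\sharp)$ is equivalent over $K'$ to a constant point.

Let $v\in\Sigma'$ be a place of $L_j$, and lift a solution of $g=b_j\tau(g)$ to $g^\sharp\in G^\sharp(\cB_{\Lambda_v})$. Then $g^\sharp=ub^\sharp\tau(g^\sharp)$ with $u\in\tT(\cB_{\Lambda_v})$. The map $1-\tau$ is surjective on $\tT(\cB^+_{\Lambda_v})$. So we can choose $g^\sharp$ such that the coordinates of $u$ are powers of $\pi$ on each factor of $\cB_{\Lambda_v}$. For $\gamma\in G_{K'}^\geo$ the element $(g^\sharp)^{-1}\gamma(g^\sharp)$ is then $\tau$-invariant, and it is killed by $\nu$ by $(**)$. Thus $\varrho_{b_j,v}(\gamma)$ lifts to $\tG_j(\Lambda_v)$.

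It follows that $r_w(\gamma)$ lifts to $\tH_w(E_w^\sep)$ for all $w\in W$ and all $\gamma\in G_{K'}^\geo$, with one field $K'$. Let $N$ be an integer prime to $p$ which kills all the groups $Z_j(\Fpb)$. The Galois conjugates of a lift differ by central elements, so $r_w(\gamma)^N$ lifts to $\tH_w(E_w)$.

\emph{Step 4: proof of (1).} Let $\Delta^+$ be the preimage of $r(G_K)$ in $\prod_w\tH_w(E_w)$. By Proposition \ref{prop:maximal} it is a compact subgroup of the restricted product, so $[\Delta^+:\Delta]$ is finite. Let $\Gamma^+$ be the group of all $\rss(\gamma)$ which lie in $\prod_vG^\der(\overline F_v)$ and for which $r(\gamma)$ lifts to $\Delta^+$. Let $Z$ be the intersection of $\rss(G_K)$ with the centre of $\prod_vG^\der(\overline F_v)$. Then $Z$ is killed by $N$, and $\varphi(\Delta)Z$ has finite index in $\Gamma^+$. So the $N$-th powers in the abelian group $\Gamma^+/\varphi(\Delta)$ form a finite group.

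By Steps 2 and 3, $\rss(\gamma)^N\in\Gamma^+$ for all $\gamma\in G_{K'}^\geo$. Hence the $N^2$-th powers in the abelian group $Q=\rss(G_K^\geo)/\varphi(\Delta)$ form a finite group. All $\rss_v$ are unramified on one smooth variety, whose geometric \'etale $H^1$ with coefficients in $\ZZ/N^2$ is finite because $p\nmid N$. So $Q/Q^{N^2}$ is finite too, and therefore $Q$ is finite.

\emph{Step 5: proof of (2).} The cokernels of $\tH_w(E_w)\to H_w(E_w)$ have bounded exponent. So $r(\gamma_0)^m$ lifts to $\Delta$ for some $m\ge1$, and we can write $\rss(\gamma_0)^m=\varphi(\delta)\zeta$ with $\delta\in\Delta$ and $\zeta$ central. Lift $z_0$ to a central element $z_1\in G(\overline F)$. Then $\zeta z_1^{-m}$ is central in $\prod_vG^\der(\overline F_v)$. Thus $z:=z_1^{mN}=\zeta^N$ lies in $\rss(G_K)$ and is congruent to $\rss(\gamma_0)^{mN}$ modulo $\varphi(\Delta)$. Since $\gamma_0^{mN}$ topologically generates an open subgroup of $G_K/G_K^\geo$, part (2) follows from (1).

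\emph{Step 6: the global inner form.} For $x$ in a dense open subset of $X$, the eigenvalues of $\Frob_x$ on $M$ are units at all places of $\overline F$ above $\Sigma$. The weights of $G\subseteq\GL_r$ generate the character group of a maximal torus. So $a_{b_j}(x)$ is a sum of such units, and $a(x)$ is integral at all $w\in W$. As $a_{b_j}(x)$ is not always constant, each factor $E_i$ of $E$ has a place $w_i\notin W$.

Let $\Pi$ be the algebraic fundamental group of $H_{E_i}$, a finite Galois module. By Kottwitz's description of Galois cohomology, proved for all global fields in \cite[\S\S1.2--1.5]{BK23}, the set $H^1(E_w,H)$ is the group of coinvariants of $\Pi$ under a decomposition group at $w$. Moreover, a family of local classes, almost all trivial, comes from $H^1(E_i,H)$ exactly when its sum in the global coinvariants is zero. The coinvariants at $w_i$ surject onto the global ones. So the classes of the inner forms $H_w$, $w\in W$, can be completed to such a family.
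\end{proof}

We close with an example in generic characteristic. For a $\fp$-adic representation whose image has a Zariski closure of dimension $d$, the density defined in \cite{Mau19} is
\[ \delta(\varrho_\fp)=\limsup_{m\to\infty}\frac{\log|\varrho_\fp(G_K)\bmod\fp^m|}{m\,d\,\log|A/\fp|}, \]
and the image is called thin if $\delta(\varrho_\fp)<1$.

\begin{thm}\label{thm:example}
Let $p$ be odd, $A=\Fp[t]$ and $K=\Fp(\theta)$. Let $s\in A$ be non-constant, and let $l>\deg s$ be prime to $p$. The matrix
\[ B=(t-\theta)^l\,b_0,\qquad b_0=\begin{pmatrix}1+s/\theta&-1\\1&0\end{pmatrix} \]
defines, over a finite extension of $K$, the motive of a uniformizable abelian $t$-module. For every maximal ideal $\fp$ of $A$, the image of $\varrho_\fp$ is Zariski-dense in $\GL_2$, and
\[ \delta(\varrho_\fp)=\frac14\Big(1+\frac{3}{[F_\fp:E_w]}\Big), \]
where $w$ is the place of $E=\Fp(s)$ below $\fp$. The image is open if and only if $F_\fp=E_w$.
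\end{thm}

For $s=t^2$, the image is thus thin of density $5/8$ at $t$ and at the infinitely many irreducible polynomials in $\Fp[t^2]$ which remain irreducible in $A$. It is open at all other primes.

\begin{proof}
The entries of $B^{-1}$ have negative degree in $t$. Division with remainder writes any $y\in\overline K[t]^2$ as $By'+y''$ with $\deg y'<\deg y$ and $\deg y''$ bounded. So $\overline K[t]^2$ is finitely generated over $\overline K\{\tau\}$, and it comes from an abelian $t$-module by \cite{And86}. In the Gauss norm with $|\theta|>1$, the matrix $b_0$ is congruent to an element of $\SL_2(\Fp)$. By Lang's theorem it is equivalent to a matrix $b_1$ congruent to $1$, and the product $b_1\tau(b_1)\tau^2(b_1)\cdots$ converges in the Tate algebra. Since $(t-\theta)^l$ defines a tensor power of the Carlitz motive, the $t$-module is uniformizable.

The matrix $b_0$ defines an $\Fp[s]$-motive of special characteristic, for instance for the homomorphism $s\mapsto0$. All finite places $w$ of $E$ are good for $b_0$. The Frobenius elements at $\theta=\pm1$ have traces $1\pm s$ at every such $w$.

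Suppose $b_0$ were not dense in $\SL_2$. Then its group $G$ would be a torus, and its semisimplified geometric image would be finite by Theorem \ref{thm:special}. Both Frobenius elements have degree one, so their images would have a common power. Their eigenvalues would then be $\lambda^{\pm1}$ and $(\zeta\lambda)^{\pm1}$ for a root of unity $\zeta$. Adding the traces gives $(1+\zeta)\lambda+(1+\zeta^{-1})\lambda^{-1}=2$. This is impossible, as $\lambda$ is transcendental and $p$ is odd. So $b_0$ is dense.

The adjoint traces $(1\pm s)^2-1$ generate $E$. By Theorem \ref{thm:pink}, the closure of the commutator subgroup of $\varrho_{b_0,w}(G_K)$ is therefore open in $\SL_2(\cO_w)$. Now $\varrho_\fp$ is the twist of $\varrho_{b_0,w}$ by the $(-l)$-th power of the Carlitz character, which surjects onto $A_\fp^\times$. So its image lies in $A_\fp^\times\cdot\SL_2(\cO_w)$, contains an open subgroup of $\SL_2(\cO_w)$, and has open determinant. It thus has finite index in $A_\fp^\times\cdot\SL_2(\cO_w)$. This group is Zariski-dense in $\GL_2$, and it is open if $F_\fp=E_w$. Up to bounded factors, its reduction modulo $\fp^m$ has order $|A/\fp|^{m(1+3/[F_\fp:E_w])}$, which gives the remaining assertions.
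\end{proof}

\begin{thebibliography}{Mau19}

\bibitem[And86]{And86}
G.~W. Anderson.
\newblock $t$-motives.
\newblock {\em Duke Math. J.}, 53:457--502, 1986.

\bibitem[And00]{And00}
G.~W. Anderson.
\newblock An elementary approach to $L$-functions mod $p$.
\newblock {\em J. Number Theory}, 80:291--303, 2000.

\bibitem[BK23]{BK23}
M.~Borovoi and T.~Kaletha.
\newblock Galois cohomology of reductive groups over global fields.
\newblock With an appendix by V.~Hinich. arXiv:2303.04120.

\bibitem[BS68]{BS68}
A.~Borel and T.~A. Springer.
\newblock Rationality properties of linear algebraic groups II.
\newblock {\em T\^ohoku Math. J.}, 20:443--497, 1968.

\bibitem[DF26]{DF26}
L.~Duan and J.~Fang.
\newblock Galois representation of the product of two Drinfeld modules of generic characteristic.
\newblock With an appendix by X.~Li. arXiv:2603.27710.

\bibitem[DP12]{DP12}
A.~Devic and R.~Pink.
\newblock Adelic openness for Drinfeld modules in special characteristic.
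\newblock {\em J. Number Theory}, 132:1583--1625, 2012.

\bibitem[Fra21]{Fra21}
M.~Frantzen.
\newblock Non-openness of $v$-adic Galois representation for $A$-motives.
\newblock {\em Int. J. Number Theory}, 17:33--53, 2021.

\bibitem[GLS98]{GLS98}
D.~Gorenstein, R.~Lyons, and R.~Solomon.
\newblock {\em The classification of the finite simple groups, Number 3}.
\newblock Amer. Math. Soc., 1998.

\bibitem[HP95]{HP95}
E.~Hrushovski and A.~Pillay.
\newblock Definable subgroups of algebraic groups over finite fields.
\newblock {\em J. Reine Angew. Math.}, 462:69--91, 1995.

\bibitem[LP11]{LP11}
M.~J. Larsen and R.~Pink.
\newblock Finite subgroups of algebraic groups.
\newblock {\em J. Amer. Math. Soc.}, 24:1105--1158, 2011.

\bibitem[Mau18]{Mau18}
A.~Maurischat.
\newblock Prolongations of $t$-motives and algebraic independence of periods.
\newblock {\em Doc. Math.}, 23:815--838, 2018.

\bibitem[Mau19]{Mau19}
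A.~Maurischat.
\newblock Anderson $t$-modules with thin $t$-adic Galois representations.
\newblock arXiv:1907.05144.

\bibitem[MN26]{MN26}
A.~Maurischat and C.~Namoijam.
\newblock Algebraic independence of periods of Anderson modules and their hyperderivatives.
\newblock arXiv:2609.24699.

\bibitem[Pin97]{Pin97}
R.~Pink.
\newblock The Mumford-Tate conjecture for Drinfeld-modules.
\newblock {\em Publ. Res. Inst. Math. Sci.}, 33:393--425, 1997.

\bibitem[Pin98]{Pin98}
R.~Pink.
\newblock Compact subgroups of linear algebraic groups.
\newblock {\em J. Algebra}, 206:438--504, 1998.

\bibitem[Pin00]{Pin00}
R.~Pink.
\newblock Strong approximation for Zariski dense subgroups over arbitrary global fields.
\newblock {\em Comment. Math. Helv.}, 75:608--643, 2000.

\bibitem[Pin06]{Pin06}
R.~Pink.
\newblock The Galois representations associated to a Drinfeld module in special characteristic, I and II.
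\newblock {\em J. Number Theory}, 116:324--347 and 348--372, 2006.

\bibitem[PR09]{PR09}
R.~Pink and E.~R\"utsche.
\newblock Adelic openness for Drinfeld modules in generic characteristic.
\newblock {\em J. Number Theory}, 129:882--907, 2009.

\bibitem[PT06]{PT06}
R.~Pink and M.~Traulsen.
\newblock The Galois representations associated to a Drinfeld module in special characteristic, III.
\newblock {\em J. Number Theory}, 116:373--395, 2006.

\bibitem[Ser72]{Ser72}
J.-P. Serre.
\newblock Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques.
\newblock {\em Invent. Math.}, 15:259--331, 1972.

\bibitem[Sta10]{Sta10}
N.~Stalder.
\newblock The semisimplicity conjecture for $A$-motives.
\newblock {\em Compos. Math.}, 146:561--598, 2010.

\bibitem[Tag95]{Tag95}
Y.~Taguchi.
\newblock The Tate conjecture for $t$-motives.
\newblock {\em Proc. Amer. Math. Soc.}, 123:3285--3287, 1995.

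\bibitem[Tam95]{Tam95}
A.~Tamagawa.
\newblock The Tate conjecture and the semisimplicity conjecture for $t$-modules.
\newblock {\em RIMS K\^oky\^uroku}, 925:89--94, 1995.

\end{thebibliography}

\end{document}
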